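\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{graphicx}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}
\newcommand{\tb}{{}^{\star}\,}

\begin{document}

\title{Hofstadter's Recurrence Relations Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A recurrence relation is \emph{undecidable} if no algorithm can tell, from a finite list of
initial conditions, whether the recurrence determines all later terms from earlier ones.
Celaya and Ruskey built a nested recurrence with this property, and asked whether
Hofstadter's recurrence
\[
Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2))
\]
is decidable. We show that it is undecidable, even when the initial conditions are required to
be positive. With integer initial conditions, we prove the same for
$G(n)=n-G(G(n-1))$, for the Conway-Hofstadter recurrence, and for every recurrence
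$R(n)=\sum_{i=1}^{\ell}R(n-R(n-d_i))$ with $\ell\geq2$ distinct delays $d_i$.
Each proof simulates a sequence $z_t=F(z_{t-1},z_{\half{t}})$ over a finite alphabet.
\end{abstract}

\section{Introduction}

A recurrence relation is \emph{nested} if the function being defined occurs inside one of its
own arguments. Such a relation can fail to define a sequence, because the term that it asks for
may not be available. Suppose that integers $R(0),\ldots,R(N-1)$ are given as initial
conditions. During the evaluation of $R(n)$, $n\geq N$, a call is \emph{legal} if its argument
lies in $\{0,\ldots,n-1\}$. Following Celaya and Ruskey \cite{CR}, we say that $R$ is
\emph{calculable} if no illegal call is ever made, and that the recurrence is
\emph{undecidable} if no algorithm decides calculability from the initial conditions.

The best known nested recurrence is Hofstadter's \cite{GEB}
\begin{equation}
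Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2)). \label{eq:Q}
\end{equation}
Nobody knows whether it is calculable from two initial $1$'s, although the corresponding
question has recently been settled for a variant with $(-1)^n$ added \cite{Cloitre,Mant}.
Other initial conditions are better understood. Golomb \cite{Golomb} found a solution that
interleaves one constant and two linear sequences, and Ruskey \cite{Ruskey} found one that
contains the Fibonacci numbers. Fox gave an algorithm that searches for interleaved solutions
\cite{FoxSym}, and embedded a system of three further nested recurrences in (\ref{eq:Q})
\cite{FoxNew}. (Ruskey and Fox allow calls below the first index, with value $0$.)

Recurrence (\ref{eq:Q}) belongs to the family
\begin{equation}
R(n)=\sum_{i=1}^{\ell}R(n-R(n-d_i)),\qquad 1\leq d_1<\cdots<d_\ell. \label{eq:R}
\end{equation}
The members with $\ell=2$ are the Hofstadter-Huber recurrences, and the delays $1,4$ give the
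$V$ recurrence studied in \cite{BKT}. Two more classical examples are Hofstadter's
\begin{equation}
G(n)=n-G(G(n-1)) \label{eq:G}
\end{equation}
and the Conway-Hofstadter recurrence
\begin{equation}
C(n)=C(C(n-1))+C(n-C(n-1)). \label{eq:C}
\end{equation}
With their usual initial conditions, both are well understood \cite{DG,KV}.

Celaya and Ruskey \cite{CR} proved that
\begin{align*}
A(n)={}&A(n-4-A(A(n-4)))+4A(A(n-2))\\
&+A(2A(n-4-A(n-2))+A(n-4))
\end{align*}
is undecidable. This recurrence was designed to simulate tag systems. It makes nine calls, and
the simulation uses negative initial values. They asked whether other recurrences, and
(\ref{eq:Q}) in particular, are decidable, remarking that the shape of (\ref{eq:Q}) appears to
rule out their table lookups. We know of no later work that answers this question or simplifies
their example. In this paper we prove the following.
\begin{itemize}
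\item The $Q$ recurrence is undecidable, even for positive initial conditions
(Theorem~\ref{thm:Q}).
\item The $G$ and $C$ recurrences are undecidable (Theorems~\ref{thm:G} and~\ref{thm:C}).
The former makes two calls, the fewest possible in a nested recurrence.
\item A recurrence (\ref{eq:R}) is undecidable if and only if $\ell\geq2$
(Theorem~\ref{thm:R}). In particular, the $V$ recurrence is undecidable.
\end{itemize}

Two ingredients come from earlier work. From \cite{CR} we take the plan of storing a transition
table in the initial conditions and interleaving the computation with bookkeeping values. From
the solutions of Golomb and Fox \cite{Golomb,FoxSym} we take the observation that a bounded term
refers to the recent past, while a term $n-O(1)$ refers to the initial conditions. We let the
$O(1)$ vary, so that it carries data, and we add terms close to $n/2$, which give access to
unbounded memory.

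\section{Halving Systems}

A \emph{halving system} consists of an alphabet $\Sigma=\{1,\ldots,k\}$, a partial function
$F:\Sigma^2\to\Sigma$, and an initial word $z_0\ldots z_p$. It extends the word by the rule
\[
z_t=F(z_{t-1},z_{\half{t}}),\qquad t>p,
\]
and it \emph{halts} if it reaches a $t$ for which the right side is undefined.

\begin{example}
Let $k=3$, and let $F(a,b)=a+b$ whenever $a+b\leq3$. From the word $11$ the system produces
$z_2=2$ and $z_3=3$. It then halts, since $F(3,2)$ is undefined.
\end{example}

A halving system is a queue in which each letter read causes two letters to be written. The
simulation of a tape by a queue is standard; compare the clockwise Turing machines of
\cite{NW}. We give the details for the form needed here.

\begin{lemma}\label{lem:halving}
It is undecidable whether a halving system halts.
\end{lemma}
\begin{proof}
Take a Turing machine started on a blank two-way tape. Write a configuration as a word over a
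finite alphabet $\Gamma$, in which the scanned cell also records the state. Let $\Box$ be the
blank. A local rule $f:\Gamma^3\to\Gamma$ gives the next content of a cell from the contents of
that cell and its two neighbours.

Consider a finite automaton with states in $\Gamma^2$ that repeatedly removes the first letter
of a queue. It starts in state $(\Box,\Box)$, and the queue holds the one-letter initial
configuration followed by two markers $\#\,\$$. In state $(a,b)$ it acts as follows.
\begin{itemize}
\item On $c\in\Gamma$, it stops if $c$ records a halting state. Otherwise it appends $f(a,b,c)$
and enters state $(b,c)$.
\item On $\#$, it appends $f(a,b,\Box)f(b,\Box,\Box)$ and enters state $(\Box,\Box)$.
\item On $\$$, it appends $\#\,\$$ and keeps its state.
\end{itemize}
One pass through the queue replaces a configuration by the next, widened by one cell on each
side. Thus the automaton stops if and only if the machine halts. Now add a padding letter
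$\circ$, which is appended after $f(a,b,c)$ in the first rule. On reading $\circ$, the automaton
appends $\circ\circ$ and keeps its state. This does not affect stopping, and every step now
appends exactly two letters.

Name the letters of the queue $y_3,y_4,y_5,\ldots$ in order of arrival. Reading $y_u$ then
appends $y_{2u}y_{2u+1}$. Let $q_u$ be the state just before $y_u$ is read, and let
$y_0=y_1=y_2=\circ$. Put $z_t=(y_t,q_3,1)$ for $t\leq5$, and
\[
z_{2u}=(y_{2u},q_u,0),\qquad z_{2u+1}=(y_{2u+1},q_{u+1},1)\qquad(u\geq3).
\]
If $t\geq6$ and $u=\half{t}$, then $z_{t-1}$ shows $q_u$ and the parity of $t$, while $z_u$ shows
$y_u$. These determine $z_t$, or show that the automaton stops. After numbering the possible
triples, we have a halving system that halts if and only if the machine does.
\qed
\end{proof}

\section{Simulating a Halving System with a Recurrence}

It is convenient to let a simulation run slowly. Given a \emph{slowdown} $D\geq1$, put
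$w_t=z_{\lfloor t/D\rfloor}$. For $t\geq D(p+1)$ we have $w_t=F(w_{t-D},w_{\half{t}})$.
In the rest of the paper, when $t$ is understood, we write
\[
u=\half{t},\qquad a=w_{t-D},\qquad b=w_u,\qquad c=w_t=F(a,b).
\]
Pairs are encoded by the bijection $\pair{a}{b}=a+k(b-1)$ from $\Sigma^2$ to $\{1,\ldots,k^2\}$.

Each construction below specifies a slowdown $D$, a period $P$, a \emph{table}, and
\emph{blocks}. The table prescribes the values of $R$ at finitely many indices, its
\emph{cells}. For large $t$, block $t$ prescribes $R(Pt),\ldots,R(Pt+P-1)$ in terms of $t$ and
$w_0,\ldots,w_t$. We say that $R$ \emph{simulates} the system if there are $t_0<t_1$ such that
the cells lie below $Pt_0$ and the following holds for all $t\geq t_1$. Suppose that
$w_0,\ldots,w_{t-1}$ are defined, and that $R$ agrees with the table and with blocks
$t_0,\ldots,t-1$. If $w_t$ is defined, then the recurrence produces block $t$ by legal calls.
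If not, it makes an illegal call.

\begin{lemma}\label{lem:reduce}
Suppose that $R$ simulates every halving system, and that $D$, $P$, $t_0$, $t_1$, the table and
the blocks can be computed from the system. Then $R$ is undecidable. This remains so for initial
conditions taken from any set that contains $1$, the table entries, and the entries of the
blocks from $t_0$ on.
\end{lemma}
\begin{proof}
Try to compute $w_0,\ldots,w_{t_1-1}$. If one of them is undefined, the system halts. Otherwise
take as initial conditions the table and blocks $t_0,\ldots,t_1-1$, with the value $1$ at all
other indices below $Pt_0$. By induction on $t$, $R$ is calculable if and only if the system
never halts. Now apply Lemma~\ref{lem:halving}.
\qed
\end{proof}

In all our constructions, a call made in block $t$ goes either to a cell or to an earlier index
in a block numbered at least $t/2-\kappa$, where $\kappa$ is computable from the system. Also,
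all block entries are positive once $t$ exceeds a computable bound. So we may choose $t_0$ large
and then $t_1>2(t_0+\kappa)$, and it suffices to check the recurrence for large $t$.

\section{The $Q$ Recurrence}

Define the \emph{target} of an index $n$ to be $\tau(n)=n-Q(n)$. Then (\ref{eq:Q}) reads
\begin{equation}
Q(n)=Q(\tau(n-1)+1)+Q(\tau(n-2)+2). \label{eq:send}
\end{equation}
In other words, each index fetches the two values that follow its target. It sends the first to
the next index and the second to the index after that, and each term is the sum of the two
values it receives.

Take $D=2$, $P=13$ and $K=2k^2+4$, and write $v=t-u=\lceil t/2\rceil$. Block $t$ is the second
column of Table~\ref{tab:Q}. The starred entries define the lookup table. For instance, row 5
says that, for all $a,b\in\Sigma$,
\[
Q(5K+2\pair{a}{b}+1)=3K+23+2a-2F(a,b),\qquad Q(5K+2\pair{a}{b}+2)=5.
\]
If $F(a,b)$ is undefined, the first of these two cells holds $9K+25+2a$ instead.

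\begin{table}
\caption{Block $t$ for the $Q$ recurrence, where $n=13t+j$.}\label{tab:Q}
\centering
\renewcommand{\arraystretch}{1.2}
\resizebox{\textwidth}{!}{$
\begin{array}{|r||l|l||l|l|}
\hline
j & Q(n) & \tau(n) & Q(\tau(n)+1) & Q(\tau(n)+2)\\
\hline
0 & 26 & 13(t-2) & 13u-21 & 13v-19\\
1 & 13u-8 & 13v+9 & 13 & 13v+11-11K\\
2 & 13v-6 & 13u+8 & 13u+9-9K-2b & 13\\
3 & 13t+20-20K-2b & 20K-17+2b & \tb 10 & \tb 3K+23-2k(b-1)\\
4 & 23 & 13(t-2)+7 & 13t-18-8K-2a & 13t-17-9K-2a\\
5 & 13t+5-5K-2\pair{a}{b} & 5K+2\pair{a}{b} & \tb 3K+23+2a-2F(a,b) & \tb 5\\
6 & 13t+6-6K-2c & 6K+2c & \tb 5 & \tb 3K+10-2c\\
7 & 10 & 13(t-1)+10 & 13t-2-11K & 13t-1-12K\\
8 & 13t+8-8K-2c & 8K+2c & \tb 3K+10-2c & \tb 1\\
9 & 13t+9-9K-2c & 9K+2c & \tb 12 & \tb 13\\
10 & 13 & 13(t-1)+10 & 13t-2-11K & 13t-1-12K\\
11 & 13t+11-11K & 11K & \tb 13 & \tb 13\\
12 & 13t+12-12K & 12K & \tb 13 & \tb 13\\
\hline
\end{array}$}
\end{table}

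The lookup table is well defined. Each starred entry is a function of the target in its row. By
the choice of $K$, any two of these targets, taken over all starred rows and all values of the
symbols, differ by at least 2. All entries are positive, because $K>2k^2$.

Rows 1 and 2 point halfway back through the sequence. The two values of size about $n/2$ that
they fetch add up, in row 3, to an address in the table that encodes $b$. Row 4 fetches $a$,
row 5 looks up $F(a,b)$, and rows 8 and 9 store the result for later use. Rows 11 and 12 supply
values of the form $n-\text{constant}$.

\begin{example}
Let $k=1$ and $F(1,1)=1$, so that $K=6$. Block 20 occupies the indices $260,\ldots,272$ and reads
\[
26,\ 122,\ 124,\ 158,\ 23,\ 233,\ 228,\ 10,\ 218,\ 213,\ 13,\ 205,\ 200.
\]
Here $Q(263)=Q(139)+Q(141)=83+75$ is obtained from block 10, and
$Q(264)=Q(106)+Q(140)=10+13$ uses the cell $106$.
\end{example}

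\begin{theorem}\label{thm:Q}
The recurrence \emph{(\ref{eq:Q})} is undecidable, even for positive initial conditions.
\end{theorem}
\begin{proof}
We show that $Q$ simulates the halving system. The third column of Table~\ref{tab:Q} is $n$
minus the second. The unstarred entries of the last two columns come from earlier blocks.
\begin{itemize}
\item Row 0 fetches rows 1 and 2 of block $t-2$, which are $13(u-1)-8$ and $13(v-1)-6$.
\item Row 1 fetches rows 10 and 11 of block $v$.
\item Row 2 fetches rows 9 and 10 of block $u$, whose stored symbol is $w_u=b$.
\item Row 4 fetches rows 8 and 9 of block $t-2$, whose stored symbol is $w_{t-2}=a$.
\item Rows 7 and 10 fetch rows 11 and 12 of block $t-1$.
\end{itemize}
By (\ref{eq:send}), the value in row $j$ must be the fourth entry of row $j-1$ plus the fifth
entry of row $j-2$. Rows $-1$ and $-2$ are rows 12 and 11 of the preceding block. Writing $Q_j$
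for $Q(13t+j)$, we obtain in turn
\begin{align*}
Q_0&=13+13=26,\\
Q_1&=(13u-21)+13=13u-8,\\
Q_2&=13+(13v-19)=13v-6,\\
Q_3&=(13u+9-9K-2b)+(13v+11-11K)=13t+20-20K-2b,\\
Q_4&=10+13=23,\\
Q_5&=(13t-18-8K-2a)+(3K+23-2k(b-1))\\
&=13t+5-5K-2\pair{a}{b}.
\end{align*}
If $F(a,b)$ is undefined, then $Q_6=(9K+25+2a)+(13t-17-9K-2a)=13t+8$, and the evaluation of
$Q(13t+7)$ calls $Q(-1)$. Otherwise $F(a,b)=c$, and
\begin{align*}
Q_6&=(3K+23+2a-2c)+(13t-17-9K-2a)=13t+6-6K-2c,\\
Q_7&=5+5=10,\\
Q_8&=(13t-2-11K)+(3K+10-2c)=13t+8-8K-2c,\\
Q_9&=(3K+10-2c)+(13t-1-12K)=13t+9-9K-2c,\\
Q_{10}&=12+1=13,\\
Q_{11}&=(13t-2-11K)+13=13t+11-11K,\\
Q_{12}&=13+(13t-1-12K)=13t+12-12K.
\end{align*}
This is block $t$, and all calls were legal. Lemma~\ref{lem:reduce} completes the proof.
\qed
\end{proof}

\section{The $G$ and $C$ Recurrences}

In (\ref{eq:G}) and (\ref{eq:C}), the preceding term alone decides where to look, so $a$ and $b$
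must be combined in another way. Each block will hold $k$ copies of its symbol, and $b$ will
select which copy of $a$ is read. In this section $D=1$. As before, starred entries define the
lookup table.

For $G$, take $P=4k+8$ and $e=P/2$. For $x\in\Sigma$, let $\gamma_i(x)=\pair{x}{i}$ if
$1\leq i\leq k$, and let $\gamma_i(x)=1$ if $i>k$. Write $g=\gamma_k(b)$. The blocks and the
lookup table are given in Table~\ref{tab:G}. If $F(a,b)$ is undefined, the starred entry of
row 4 is $-1$.

\begin{table}
\caption{Block $t$ for the $G$ recurrence.}\label{tab:G}
\centering
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|l||l|l|}
\hline
j & y=G(Pt+j) & G(y)\\
\hline
0 & Pu+e & Pg+e\\
1 & P(t-g-1)+e+1 & P(t-g-1)-1\\
2 & P(g+1)+3 & \tb P-2b\\
3 & P(t-1)+2b+3 & P(t-\pair{a}{b})-1\\
4 & P\pair{a}{b}+5 & \tb P(F(a,b)-1)+6\\
2i+3\ \ (1\leq i\leq2k+1) & P(t-\gamma_i(c))+P-1 & P(t-\gamma_i(c))\\
2i+4\ \ (1\leq i\leq2k) & P\gamma_i(c)+2i+4 & \tb P(\gamma_{i+1}(c)-1)+2i+6\\
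P-2 & 2P-2 & \tb P-1\\
P-1 & Pt & Pu+e\\
\hline
\end{array}$
\end{table}

\begin{theorem}\label{thm:G}
The recurrence \emph{(\ref{eq:G})} is undecidable, even for initial values that are at least
$-1$. It is decidable for nonnegative initial values.
\end{theorem}
\begin{proof}
Different starred rows use cells in different classes modulo $P$. Within a row, $y$ determines
the starred entry; note that $\gamma_i(c)$ determines $\gamma_{i+1}(c)$. So the lookup table is
well defined, and its entries are at least $-1$.

The unstarred entries of the last column are read from the blocks as follows. Row 0 reads row
$e=2k+4$ of block $u$, which is $P\gamma_k(b)+e$. Row 1 reads row $e+1=2(k+1)+3$ of block
$t-g-1$, where $\gamma_{k+1}=1$. Row 3 reads row $2b+3$ of block $t-1$, where
$\gamma_b(a)=\pair{a}{b}$. Row $2i+3$ reads row $P-1$ of block $t-\gamma_i(c)$, and row $P-1$
reads row 0 of block $t$.

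By (\ref{eq:G}), the value in row $j+1$ must be $Pt+j+1$ minus the last entry of row $j$. This
holds in each row by direct subtraction. In row 4 we use $\gamma_1(c)=c=F(a,b)$. In row $P-1$ we
get $P(t+1)-Pu-e=P\half{(t+1)}+e$, which begins the next block. If $F(a,b)$ is undefined, then
$G(Pt+5)=Pt+6$, and the evaluation of $G(Pt+6)$ calls itself. Lemma~\ref{lem:reduce} now gives
the first claim.

For the second, let $B$ bound both the number of initial conditions and their values. Run the
recurrence through index $B+1$, and suppose that all calls are legal. Each computed value $G(j)$
with $j\leq B$ has been used as an argument, so $0\leq G(j)\leq j$. By induction, for $n>B$ both
$G(n-1)$ and $G(G(n-1))$ lie in $[0,n-1]$, and hence $1\leq G(n)\leq n$. Thus no later call is
illegal.
\qed
\end{proof}

For $C$, take $P=k+7$ and use Table~\ref{tab:C}. If $F(a,b)$ is undefined, the starred entry of
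row 3 is $-2P$.

\begin{table}
\caption{Block $t$ for the $C$ recurrence, where $n=Pt+j$.}\label{tab:C}
\centering
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|l||l|l|l|}
\hline
j & y=C(n) & C(y) & C(n+1-y)\\
\hline
0 & Pu+4 & Pb+6 & 2P-1\\
1 & P(b+2)+5 & \tb 1-P-b & 2P-1\\
2 & P-b & \tb P(kb+2)-b & Pa+b+5\\
3 & P(a+kb+2)+5 & \tb PF(a,b)+6-2P & 2P\\
4,\ldots,P-5 & Pc+j+2 & \tb Pc+j+3-2P & 2P\\
P-4 & Pc+P-2 & \tb {-1} & 2P\\
P-3 & 2P-1 & \tb {-P} & 2P\\
P-2 & P & \tb 0 & 2P\\
P-1 & 2P & \tb P & P\half{(t-1)}+4\\
\hline
\end{array}$
\end{table}

\begin{theorem}\label{thm:C}
The recurrence \emph{(\ref{eq:C})} is undecidable.
\end{theorem}
\begin{proof}
The cells of row 2 are the only ones below $P$. Those of rows 1 and 3 are congruent to 5 modulo
$P$, and they are distinct, because $a+kb+2=\pair{a}{b}+k+2>k+2$. The cells of rows
$4,\ldots,P-3$ have residues $6,\ldots,P-1$ respectively, and the remaining cells are $P$ and
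$2P$. So the lookup table is well defined.

In row 0, $C(y)$ is row 4 of block $u$. The index $n+1-y$ falls in row $P-3$ of an earlier block
when $j=0,1$, and in row $b+3$ of block $t-1$ when $j=2$. It falls in row $P-1$ of an earlier
block when $3\leq j\leq P-2$, and in row 0 of block $t-1$ when $j=P-1$. This gives the last
column. In every row the last two entries add up to the value in the next row, as (\ref{eq:C})
requires; for $j=P-1$ the sum is $P\half{(t+1)}+4$. If $F(a,b)$ is undefined, then $C(Pt+4)=0$,
and the evaluation of $C(Pt+5)$ calls itself. Apply Lemma~\ref{lem:reduce}.
\qed
\end{proof}

\section{Recurrences with Arbitrary Delays}

Now consider (\ref{eq:R}) with $\ell\geq2$, and write $r=d_1$ and $s=d_\ell$. With
$\tau(n)=n-R(n)$, each index $n$ \emph{sends} $R(\tau(n)+d_i)$ to $n+d_i$, and each term is the
sum of the $\ell$ values it receives. As in Table~\ref{tab:Q}, there will be small terms, which
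are bounded, medium terms near $n/2$, and large terms near $n$. We arrange the small terms in
runs of length $s$.

Put $E=d_1+\cdots+d_{\ell-1}<s^2$, and let
\[
L=10s^2,\qquad P=8L,\qquad \sigma=2L-E,\qquad \sigma'=6L-E.
\]
The residues $0,L,\sigma,3L,4L,5L,\sigma',7L$ modulo $P$ are the \emph{stations}. Cut the cycle
of residues into consecutive \emph{segments}, each either \emph{long}, of length $2s$, or
\emph{short}, of length $2s-1$. We require that each station start a long segment and be preceded
by two long segments, and that the segment starting at $2s$ be short. This is possible:
consecutive stations are at least $9s^2$ apart, the prescribed segments occupy less than
$8s\leq4s^2$ of each gap, and every integer from $4s^2$ on is a sum of terms $2s$ and $2s-1$.

The first $s$ residues of a segment are \emph{small}, and the next one is its \emph{head}. The
heads $3L+s$ and $5L+s$ are \emph{medium}. All residues that are neither small nor medium are
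\emph{large}. Small and medium residues are called \emph{pointers}. A \emph{reader} is the start
of a segment whose predecessor is short or has a medium head. These words apply to indices
through their residues. The definitions give two facts.
\begin{itemize}
\item[(F1)] If $m$ is not small, then $m-s$ is small. If $m$ is a head, then every $m-d_i$ is
small.
\item[(F2)] If $m$ is small and not a reader, then $m-s$ is large. If $m$ is a reader, then
$m-s$ is a pointer and $m-r$ is large.
\end{itemize}
Five residues carry the computation:
\[
Y=4L-1,\quad X=Y-r,\quad W=Y+s,\quad U_1=4s-1,\quad U_2=5L+2s.
\]
Here $X$ and $Y$ are large, $W$ is small, and $U_1$ and $U_2$ are readers. Call the readers and
$W$ \emph{variable}. No station is variable, and neither is $X-s$, $Y-s$ or $U_1-s$.

For each pointer $m$ we prescribe the residue $\theta(m)$ of its target. If $m+s$ is small, and
hence a reader, then $\theta(m)=Y$. Otherwise $\theta(m)=0$, with these exceptions:
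\begin{gather*}
\theta(0)=\theta(L)=7L,\quad \theta(7L)=L,\quad \theta(3L)=5L,\quad \theta(5L)=3L,\\
\theta(5L+s-r)=\theta(7L+s-r)=\sigma,\quad \theta(L+s-r)=\theta(3L+s-r)=\sigma',\\
\theta(Y-s)=U_1,\quad \theta(X-s)=U_2.
\end{gather*}
Every value of $\theta$ other than $Y$ starts a segment and differs from $4L$. Hence:
\begin{itemize}
\item[(F3)] For each pointer $m$ and each $i<\ell$, the residue $\theta(m)+d_i$ is small and not
variable. If $m+s$ is a reader, then $\theta(m)+s=W$. Otherwise $\theta(m)+s$ is a head, which
is medium exactly when $m+s$ is medium.
\end{itemize}

Next we choose a positive integer $x_m\equiv m-\theta(m)\pmod P$ for each small residue $m$, and
an integer $\alpha_m$ for each large residue $m$. For any residue $m$, let
\[
S_m=\sum x_{\theta(m-d_i)+d_i},
\]
where the sum is over those $i<\ell$ for which $m-d_i$ is a pointer. A large residue $m$ is
\emph{free} if $m-r$ is large, and \emph{bound} otherwise.

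\begin{lemma}\label{lem:const}
The constants can be chosen, effectively, so that:
\begin{enumerate}
\item[(a)] $x_{5L}=S_{5L+s}=2L$, $x_{3L}=14L$ and $S_{3L+s}=6L$;
\item[(b)] $\alpha_m=\alpha_{\theta(m-s)+s}+x_{m-s}-S_m$ for every bound $m$;
\item[(c)] the numbers $\alpha_m+Ph+d_i$, for $m$ large, $0\leq h\leq k^2$ and
$1\leq i\leq\ell$, are positive and distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Begin with the least positive choice of each $x_m$, except that $x_{3L}=14L$. Then
$x_L=x_{5L}=2L$ and $x_{7L}=6L$. Also $x_m=m$ for $m=\sigma+r$, $m=\sigma'+r$ and $m=d_i$ with
$i<\ell$. Therefore
\[
S_{5L+s}=S_{7L+s}=\sigma+E=2L,\qquad S_{L+s}=S_{3L+s}=\sigma'+E=6L.
\]
This gives (a). The choices $\alpha_{L+s}=P$ and $\alpha_{7L+s}=P+4L$ satisfy (b) and (c) for
these two heads.

Treat the other bound residues in the following order: first $s$, then $Y+r+s$, then the heads
of $\sigma,\sigma',U_1,U_2$, and then the rest. When $m$ is reached, $\alpha_{\theta(m-s)+s}$ has
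already been defined. Increase $x_{m-s}$ by a multiple of $P$, large enough that the value
$\alpha_m$ given by (b) exceeds all the numbers listed in (c) so far.

We must check that this changes no $S_{m'}$ in which $m'$ is medium, was treated earlier, or
equals $m$. Suppose that $x_{m-s}$ occurs in $S_{m'}$ for some $m'$ that is not small. Then
$m=\theta(q)+d_i+s$, where $q=m'-d_i$ is a pointer and $i<\ell$. Since $q+d_i$ is not small,
$q$ is neither $3L$ nor $5L$. So $\theta(q)$ either equals $Y$ or starts a segment with a large
head. In the second case $m$, which is not small, lies in that segment at least $r$ places after
the head. Then $m$ is free, a contradiction. In the first case $m=4L+s+d_i-1$, which is free
unless $i=1$. Thus $m=Y+r+s$ and $\theta(m'-r)=Y$. But for this $m$, the residues $m'$ in
question are
\[
L+s,\quad 3L+s,\quad 5L+s,\quad 7L+s,\quad s,\quad Y+r+s.
\]
For each of them, $m'-r$ is a small residue in a long segment, so $\theta(m'-r)\neq Y$.

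Finally, give the free residues values $\alpha_m$ that are large and far enough apart for (c).
\qed
\end{proof}

We can now describe the blocks. By the congruences on the $x_m$, the equations
\[
x_{X-s}=P\delta+X-s-U_2,\qquad PD=x_{Y-s}+x_{U_1-s}+2s
\]
define an integer $\delta$ and a slowdown $D\geq1$. Put $M_t=P\lceil(t-\delta)/2\rceil+L+s+1$.
For $n=Pt+m$ with $0\leq m<P$, block $t$ prescribes
\[
R(n)=\begin{cases}
x_m+P\varepsilon(n), & m\text{ small},\\
n-\alpha_m-P\varepsilon(n), & m\text{ large},\\
M_t, & m=5L+s,\\
M_t-2L, & m=3L+s.
\end{cases}
\]
Both medium indices of block $t$ have target $P\half{(t+\delta)}+Y$, so every pointer has a
target of residue $\theta(m)$. The data $\varepsilon(n)$ are given by
\[
\varepsilon(Pt+X)=b,\qquad \varepsilon(Pt+Y)=\pair{a}{b},\qquad \varepsilon(Pt+W)=c,
\]
and at all other small or large indices by
\[
\varepsilon(n)=\begin{cases}
\varepsilon(\tau(n-s)+s), & n\text{ a reader},\\
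0, & n\text{ small and not variable},\\
\varepsilon(n-s), & n\text{ large}.
\end{cases}
\]
In the first case $\tau(n-s)+s$ is an earlier index of residue $W$. Thus
$0\leq\varepsilon(n)\leq k^2$ throughout.

A large index has target $\alpha_m+P\varepsilon(n)$. By Lemma~\ref{lem:const}(c), we may
therefore fill in the table by saying what a large index sends to each of its $\ell$ recipients,
as a function of its residue and its value of $\varepsilon$. All these values are 0, except that
\begin{itemize}
\item a small $m$ that is not a reader receives $x_m-S_m$ from $m-s$;
\item a reader $m$ receives $x_m-S_m-x_W$ from $m-r$;
\item a free $m$ receives $\alpha_{\theta(m-s)+s}+x_{m-s}-S_m-\alpha_m$ from $m-r$.
\end{itemize}
We then make two additions. An index of residue $X$ with $\varepsilon=b$ sends an extra
$-Pk(b-1)$ to the index of residue $Y$ that follows it. An index of residue $Y$ with
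$\varepsilon=\pair{a}{b}$ sends an extra $PF(a,b)$ to the index of residue $W$ that follows it,
or an extra $-x_W$ if $F(a,b)$ is undefined.

\begin{theorem}\label{thm:R}
The recurrence \emph{(\ref{eq:R})} is undecidable if and only if $\ell\geq2$.
\end{theorem}
\begin{proof}
Let $\ell\geq2$, let $t$ be large, and assume that the blocks are correct below $n=Pt+m$. All
calls made for $R(n)$ are then legal. By (F3), the pointers among the $n-d_i$ with $i<\ell$ send
a total of $S_m$ to $n$. There are four cases.

Suppose first that $m$ is small and not a reader. By (F2), $n-s$ is large, and it sends
$x_m-S_m$. Hence $R(n)=x_m$ if $m\neq W$. If $m=W$, the extra term gives $R(n)=x_W+Pc$ when
$F(a,b)$ is defined. When it is undefined we get $R(n)=0$, and $R(n+r)$ would have to call
itself.

If $m$ is a reader, then $n-s$ sends $x_W+P\varepsilon(n)$ and $n-r$ sends $x_m-S_m-x_W$. The
total is $x_m+P\varepsilon(n)$.

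If $m$ is medium, we use (F1) and Lemma~\ref{lem:const}(a). For $m=5L+s$, the index $n-s$ has
target $Pt+3L$, so $R(n)=(M_t-2L)+2L=M_t$. For $m=3L+s$, it has target $P(t-2)+5L$, so
$R(n)=M_{t-2}+6L=M_t-2L$.

Finally, let $m$ be large. Then $n-s$ is small, and it sends $R(n')$, where
$n'=n-x_{m-s}-P\varepsilon(n-s)$ is a large head of residue $\theta(m-s)+s$. Thus
\[
R(n')=n-x_{m-s}-\alpha_{\theta(m-s)+s}-P\bigl(\varepsilon(n-s)+\varepsilon(n')\bigr).
\]
Add the other values received. Using Lemma~\ref{lem:const}(b) if $m$ is bound, and the table if
$m$ is free, we obtain
\[
R(n)=n-\alpha_m-P\bigl(\varepsilon(n-s)+\varepsilon(n')\bigr),
\]
with an extra $-Pk(b-1)$ when $m=Y$. Note that $\varepsilon(n')=\varepsilon(n'-s)$.
\begin{itemize}
\item If $m\neq X,Y$, then $n'-s$ is a station, so $\varepsilon(n')=0$, as required.
\item If $m=X$, then $\varepsilon(n-s)=0$ and $n'-s=P(t-\delta)+U_2$. This reader is fed by a
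medium index with target $Pu+Y$. Hence $\varepsilon(n')=\varepsilon(Pu+W)=b$.
\item If $m=Y$, then $\varepsilon(n-s)=0$ and $n'-s$ is a reader of residue $U_1$. It takes its
value of $\varepsilon$ from the index $n-x_{Y-s}-s-x_{U_1-s}=P(t-D)+W$. Hence
$\varepsilon(n')=a$, and with the extra term we get $R(n)=n-\alpha_Y-P\pair{a}{b}$.
\end{itemize}
So $R$ simulates the halving system, and Lemma~\ref{lem:reduce} applies.

For $\ell=1$ we follow Golomb's observation \cite{Golomb} that solutions are eventually
periodic. Every computed value is a copy of an initial value. Let $B$ bound $d_1$, the number of
initial conditions, and their absolute values. For $n\geq B$, the preceding $B$ terms determine
whether the call for $R(n)$ is legal and what it returns. There are finitely many possibilities
for these $B$ terms. We can therefore run the recurrence until it makes an illegal call or they
repeat.
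\qed
\end{proof}

\section{Concluding Remarks}

The recurrences $Q$, $C$, $V$ and $G$, which \cite{CR} lists as the better known relatives of its
example, are thus all undecidable. Since an illegal call can always be confirmed by a finite
computation, Theorem~\ref{thm:Q} has two further consequences. Among the positive initial
conditions for which (\ref{eq:Q}) fails, the index of the first failure is not bounded by any
computable function of those conditions. Also, if ZFC is consistent, there are positive initial
conditions from which (\ref{eq:Q}) is calculable although ZFC cannot prove it.

Our initial conditions are long and specially chosen, and the results do not decide whether
Hofstadter's original sequence is defined everywhere. The proofs of Theorems~\ref{thm:C}
and~\ref{thm:R} use negative table entries, and we do not know whether these can always be
avoided. We also leave open the recurrences with shifts, such as Conolly's
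$R(n)=R(n-R(n-1))+R(n-1-R(n-2))$. There an index sends the same value to both of its recipients,
so the table entries can no longer be chosen independently.

\end{document}
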